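\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\nw}{\nabla_\omega}
\newcommand{\Ca}{\mathrm{Ca}}
\newcommand{\We}{\mathrm{We}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
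\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Drel}{\mathcal D_{\rm rel}}

\title{From kinetic to two-phase fluid models of liquid crystals:\\ the isotropic-nematic interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional Doi-Navier-Stokes model at the isotropic-nematic transition, for small Deborah number and finite capillary number. We prove that its weak solutions converge, with a rate, to the solution of a free boundary problem, for as long as that solution is regular. An isotropic and a nematic fluid are separated by an interface which carries surface tension and moves by mean curvature relative to the flow. For well-prepared data and along subsequences, the director converges to a weak solution of the Ericksen-Leslie director equation, with a Neumann condition on the interface. All coefficients are computed from the kinetic model. The proof is a moment method. It combines generalized collision invariants with a calibration of the non-local free energy, and uses no asymptotic expansion of the solution, spectral estimate or comparison principle.
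\end{abstract}

\noindent{\bf Key words:} Doi equation, Maier-Saupe interaction, phase transition, sharp interface limit, generalized collision invariant, relative entropy.

\medskip
\noindent{\bf AMS Subject classification:} 35Q35, 35R35, 53E10, 76A15, 82C26, 82D30.

\section{Introduction}

The subject of this paper is the Doi kinetic model of rod-like polymers \cite{DE}, coupled with the Navier-Stokes equations, near the concentration at which the isotropic and nematic phases coexist. The molecular theories of Onsager \cite{On} and Maier-Saupe \cite{MS}, on which the model rests, were designed to explain this coexistence. However, the known fluid limits describe the nematic phase alone. The Ericksen-Leslie system was obtained formally in \cite{KD,EZ}, and rigorously for smooth solutions by Wang, Zhang and Zhang \cite{WZZ}. Liu and Wang \cite{LW} treated rough data in the absence of flow. Degond, Frouvelle and Liu \cite{DFL} gave a formal derivation by a moment method, valid in the region where the local equilibrium is nematic. We ask what the fluid limit is when both phases are present.

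To see where the difficulty lies, consider first the Allen-Cahn equation $\partial_t s=\Delta s-\eps^{-2}w'(s)$, where $w$ is a double-well potential. Its convergence to mean curvature flow has a short proof, due to Fischer, Laux and Simon \cite{FLS}. That proof uses a function $\Psi$ with $\Psi'=\sqrt{2w}$ in two ways. First, $\Psi$ calibrates the energy:
\begin{equation}\label{MM}
\frac\eps2|\nabla s|^2+\frac1\eps w(s)\ \ge\ \xi\cdot\nabla\Psi(s)\qquad\text{whenever }|\xi|\le1 .
\end{equation}
Second, along the planar profile, $\Psi'(s)$ spans the kernel of the adjoint linearized operator. So the equation satisfied by $\Psi(s)$ is the one that determines the speed of the interface.

Both facts are lost in the Doi model. The free energy contains no gradient. The interface is as thin as the interaction range, so the potential cannot be replaced by its Taylor expansion. Moreover, the unknown at each point is a probability density on the sphere, which relaxes by a diffusion on that sphere. The function that calibrates the energy is then different from the one that gives the speed.

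Isotropic-nematic interfaces have been analyzed in the phenomenological Landau-de Gennes theory. We refer to \cite{FWZZ1} for formal asymptotics, to \cite{FWZZ2,LL} for the gradient flow, to \cite{DRW,LWZ} for anisotropic elasticity, and to \cite{Su} for a Beris-Edwards system. The Navier-Stokes/Allen-Cahn system is treated in \cite{AF,HL}. All these models are local. For scalar non-local equations without flow, motion by curvature is known from the comparison principle \cite{DOPT,KS}, or by perturbation of the local equation when the range is much smaller than the interface width \cite{AHM}. To our knowledge, there is no such result for the Doi equation, even without flow.

Here we derive the two-phase limit of the full Doi-Navier-Stokes system, starting from weak solutions. We replace \eqref{MM} by Young's inequality for the maps that shift the planar profile. This is in the spirit of the study of optimal profiles by Alberti and Bellettini \cite{AB} and of the non-local calibrations of Cabr\'e, Erneta and Felipe-Navarro \cite{CEF}. We need a quantitative, tensor-valued version for curved interfaces, which also computes the stress. We locate the interface by a nonlinear moment built on generalized collision invariants (GCI). These were introduced by Degond and Motsch \cite{DM} and brought to the Doi model in \cite{DFL}. The authors of \cite{DFL} asked for a rigorous convergence proof based on them, and suggested a link with Noether's theorem. Such a link drives our proof: the GCI attached to translations give the law of the interface, and those attached to rotations give the director equation with its boundary condition. The overall plan of the modulated energy argument comes from \cite{FLS}, its coupling with the fluid from \cite{HL}, and its use to obtain compactness of the director from \cite{LL}.

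Section \ref{s:model} presents the model and its scaling, and Section \ref{s:main} the results. Section \ref{s:eq} studies the equilibria and the planar interface. The GCI are developed in Section \ref{s:gci} and the calibration in Section \ref{s:cal}. We derive the equations for the interface and the velocity in Section \ref{s:int}, and the equation for the director in Section \ref{s:dir}. Section \ref{s:conc} concludes. Weak solutions and well-prepared data are constructed in Appendices \ref{a:ex} and \ref{a:data}.

\section{Kinetic model and scaling}\label{s:model}

\subsection{The Doi-Navier-Stokes system}

Positions $x$ belong to the torus $\Pi=\mathbb R^3/\mathbb Z^3$. Orientations $\om$ belong to $\mathbb S^2$, whose measure $d\om$ has mass one. The unknowns are the velocity $u(t,x)$ and the distribution $f(t,x,\om)\ge0$. We take a uniform polymer density, $\int f\,d\om=1$, a condition which the dynamics preserves.

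Let $\cS$ be the space of symmetric trace-free $3\times3$ matrices, with the product $A:A'=\operatorname{Tr}(AA')$. Let $K\ge0$ be a smooth radial kernel supported in the unit ball, with $\int K=1$ and $K(0)>0$, and let $K_\eps=\eps^{-3}K(\cdot/\eps)$. The Q-tensor, the mean field and the chemical potential are
\[
Q=\int\Big(\om\otimes\om-\frac13\mathrm{Id}\Big)f\,d\om,\qquad S=\alpha\,K_\eps*Q,\qquad \mu=\log f-\om\cdot S\om ,
\]
where $\alpha$ is the interaction strength, proportional to the concentration. Since $|Q|^2<2/3$, both $Q$ and $S$ stay in a fixed bounded set. Let $E$ and $W$ be the symmetric and antisymmetric parts of $(\nabla u)_{ij}=\partial_iu_j$. The flow turns the rods with Jeffery's velocity $\cJ_u=(\Lambda P_{\om^\perp}E-W)\om$, where $P_{\om^\perp}=\mathrm{Id}-\om\otimes\om$ and $\Lambda\in[-1,1]$.

The dimensionless model of \cite[Section 2.3]{DFL} involves the interaction range $\bar R$ and the Deborah, Ericksen and Reynolds numbers De, Er and Re. We choose
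\[
\bar R=\eps,\qquad \mathrm{De}=\eps^2,\qquad \mathrm{Er}=\Ca/\eps,\qquad \We=\mathrm{Re}\,\Ca ,
\]
with fixed capillary and Weber numbers $\Ca,\We>0$. The relation $\bar R=\sqrt{\rm De}$ is that of \cite{DFL,EZ,WZZ}. An interface has free energy of order $\eps$, so this choice of Er is the one that gives a capillary force of order one. The system is
\begin{gather}
\partial_tf+u\cdot\nabla f+\nw\cdot(f\cJ_u)=\eps^{-2}\,\nw\cdot(f\nw\mu),\label{doi}\\
\We(\partial_tu+u\cdot\nabla u)+\nabla p-\Ca\,\Delta u=\eps\zeta\dv(\mathbb T_f:E)+\eps^{-1}(\dv\sigma_f+F_f),\quad \dv u=0.\label{ns}
\end{gather}
Here $\zeta\ge0$ is fixed and $\mathbb T_f=\int\om^{\otimes4}f\,d\om$. The extra-stress and the body force are defined by
\[
\sigma_f:\nabla v=\int f\,\cJ_v\cdot\nw\mu\,d\om\quad\text{for all }v,\qquad (F_f)_i=Q:\partial_iS .
\]
The flux $f\nw\mu$ stands for $\nw f-f\nw(\om\cdot S\om)$.

\subsection{Weak solutions}

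We write $\|\cdot\|_q$ for the norm of $L^q(\Pi)$. The free energy and its dissipation are
\[
\cA=\iint f\log f\,d\om\,dx-\frac12\int Q:S\,dx,\qquad \cD=\eps^{-3}\iint f|\nw\mu|^2\,d\om\,dx .
\]

\begin{definition}[Weak solution]
Let $u^{\rm in}\in L^2$ be divergence-free. Let $f^{\rm in}\ge0$ satisfy $\int f^{\rm in}d\om=1$ and $f^{\rm in}\log f^{\rm in}\in L^1$. A weak solution is a distributional solution $(f,u)$ of \eqref{doi}-\eqref{ns} with these data, weakly continuous in time with values in $L^1\times L^2$, such that $f\ge0$, $\int f\,d\om=1$ and, for a.e. $t$,
\begin{equation}\label{en}
\frac\We2\|u(t)\|_2^2+\frac{\cA(t)}\eps+\int_0^t\big(\Ca\|\nabla u\|_2^2+\cD\big)\le\frac\We2\|u^{\rm in}\|_2^2+\frac{\cA(0)}\eps .
\end{equation}
\end{definition}

\begin{proposition}[Existence]\label{p:ex}
If $\eps\zeta<\Ca$, there is a global weak solution for all such data.
\end{proposition}

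The proof follows the method of Lions and Masmoudi \cite{LM} and is given in Appendix \ref{a:ex}.

\section{Main result}\label{s:main}

\subsection{Preliminaries}

The notation $a\lesssim b$, or $a=O(b)$, means $|a|\le Cb$ with $C$ independent of $\eps$ and of the solution $(f,u)$. We write $a\simeq b$ if $a\lesssim b\lesssim a$. For $S\in\cS$, the Gibbs distribution is
\[
G_S=e^{\om\cdot S\om-\Phi(S)},\qquad \Phi(S)=\log\int e^{\om\cdot S\om}d\om ,
\]
and its Q-tensor is $\nabla\Phi(S)$. For $\Omega\in\mathbb S^2$, let $A_\Omega=\Omega\otimes\Omega-\frac13\mathrm{Id}$. The set $\cN=\{\sqrt{3/2}\,A_\Omega\}$ consists of the prolate uniaxial tensors of norm one. The function $\Phi_0(b)=\Phi(bN)$ does not depend on $N\in\cN$, and $\Phi_0^*$ denotes its Legendre transform. We always write
\[
Q=s\,\hat Q,\qquad s=|Q|,\qquad |\hat Q|=1,
\]
with an arbitrary choice of $\hat Q$ if $Q=0$. The next two propositions are proved in Section \ref{s:eq}.

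\begin{proposition}[Coexistence]\label{p:coex}
The maximum $1/\alpha_c=\max_{b>0}2\Phi_0(b)/b^2$ is attained at a single point $b_*$. Let $s_*=b_*/\alpha_c$ and
\[
e(f)=\int f\log f\,d\om-\frac{\alpha_c}2s^2,\qquad w(s)=\Big(\Phi_0^*(s)-\frac{\alpha_c}2s^2\Big)1_{s\le s_*},\qquad \varrho(s)=\dist(s,\{0,s_*\}).
\]
Then $w\simeq\varrho^2$ on $[0,s_*]$, and every probability density $f$ on $\mathbb S^2$ satisfies
\begin{equation}\label{coer}
e(f)-w(s)\gtrsim(s-s_*)_+^2+s^3\dist(\hat Q,\cN)^2,\qquad e(f)\ge\tfrac12\|f-G_{\alpha_cQ}\|_{L^1_\om}^2 .
\end{equation}
\end{proposition}

Set $\eta=\sqrt{3/2}\,b_*$. At $\alpha=\alpha_c$, the minimizers of the homogeneous free energy $e$ are thus the isotropic state $1$ and the nematic states $G_{\eta A_\Omega}$. Let $J(z)=\int_{\mathbb R^2}K(z,h')\,dh'$.

\begin{proposition}[Planar interface]\label{p:prof}
There is a smooth solution of $\theta=\Phi_0'(\alpha_cJ*\theta)$ on $\mathbb R$ with $\theta'>0$, $\theta(-\infty)=0$ and $\theta(+\infty)=s_*$. The function $\vartheta=\theta'\circ\theta^{-1}$, extended by zero outside $(0,s_*)$, is Lipschitz, and $\vartheta\simeq\varrho$ on $[0,s_*]$.
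\end{proposition}

\begin{definition}[GCI and friction tensor]\label{d:gci}
For $S,A\in\cS$, let $\partial_AG_S$ be the derivative of $S\mapsto G_S$ in the direction $A$. The GCI $\psi_{S,A}$ is the solution of
\[
-\nw\cdot(G_S\nw\psi_{S,A})=\partial_AG_S,\qquad\int\psi_{S,A}\,G_S\,d\om=0 .
\]
The friction tensor is the bilinear form
\begin{equation}\label{g}
g_S(A,A')=\int G_S\,\nw\psi_{S,A}\cdot\nw\psi_{S,A'}\,d\om=\int\psi_{S,A}\,\partial_{A'}G_S\,d\om .
\end{equation}
\end{definition}

Since $\partial_AG_S$ has zero mean, elliptic theory shows that $\psi_{S,A}$ exists, is unique, and is smooth in $(S,\om)$ and linear in $A$. The form $g_S$ is positive definite, smooth in $S$ and equivariant under rotations. For $N\in\cN$, put $g_\parallel(b)=g_{bN}(N,N)$. By symmetry, the restriction of $g_{b_*N}$ to the tangent plane of $\cN$ at $N$ equals $g_\perp\,A:A'$ for a constant $g_\perp>0$.

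\begin{definition}[Macroscopic coefficients]
The surface tension $\gamma$, the mobility $m$ and the constants $\tilde c$, $\beta$ are
\begin{gather*}
\gamma=\int_{\mathbb R}\Big(w(\theta(y))+\frac{\alpha_c}4\int J(z)\,|\theta(y+z)-\theta(y)|^2dz\Big)dy,\\
m=\frac{\gamma}{\int_{\mathbb R}g_\parallel(\alpha_cJ*\theta)\,|\alpha_cJ*\theta'|^2\,dy},\qquad
\tilde c=\frac1{2\alpha_c\,\eta\,g_\perp},\qquad \beta=\frac16\int K|h|^2dh .
\end{gather*}
\end{definition}

\subsection{Statement and comments}

We fix $\alpha_1\in\mathbb R$ and work in the critical window
\[
\alpha=\alpha_c+\eps\alpha_1,\qquad H_*=\frac{\alpha_1s_*^2}{2\gamma}.
\]
In the limit, the nematic phase fills an open set $\cO(t)\subset\Pi$ with boundary $\Gamma(t)$. Let $d$ be the signed distance to $\Gamma(t)$, positive in $\cO(t)$. On $\Gamma$, the inner normal is $\nu=\nabla d$, the mean curvature is $H=-\Delta d$ and the normal velocity is $V=-\partial_td$. The limit model is
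\begin{gather}
\We(\partial_tv+v\cdot\nabla v)+\nabla p-\Ca\,\Delta v=\gamma H\nu\,\delta_\Gamma,\qquad\dv v=0,\label{l1}\\
V=v\cdot\nu+m\,(H-H_*)\quad\text{on }\Gamma.\label{l2}
\end{gather}
We call a solution \emph{regular} on $[0,T]$ if the $\Gamma(t)$ form a smooth family of closed embedded surfaces and $v\in H^1(0,T;L^2)\cap L^\infty(0,T;W^{1,\infty})$. We take such a solution as given. For local well-posedness, in bounded domains and with $H_*=0$, see \cite{AM} and the appendix of \cite{HL}.

Write $\delta_hQ(x)=Q(x+\eps h)-Q(x)$. The value of $\cA/\eps$ at $\alpha=\alpha_c$ is
\[
\cF(f)=\frac1\eps\int e(f)\,dx+\frac{\alpha_c}{4\eps}\iint K(h)\,|\delta_hQ|^2\,dh\,dx .
\]
We measure the initial error by
\[
\iota_\eps=\|u^{\rm in}-v(0)\|_2^2+\big(\cF(f^{\rm in})-\gamma|\Gamma(0)|\big)_++\big\||Q^{\rm in}|-s_*1_{\cO(0)}\big\|_1 .
\]

\begin{theorem}[Interface and velocity]\label{t:1}
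Let $(\cO,v)$ be a regular solution of \eqref{l1}-\eqref{l2} on $[0,T]$. There are $C,\eps_0>0$ such that, for $\eps\le\eps_0$, every weak solution of \eqref{doi}-\eqref{ns} with $\iota_\eps\le1$ satisfies
\[
\|u-v\|_{L^\infty(0,T;L^2)}+\|\nabla(u-v)\|_{L^2(0,T;L^2)}\le C(\iota_\eps+\eps)^{1/2}
\]
and, for a.e. $t\in(0,T)$,
\[
\int_{\Pi\setminus\cO(t)}\|f-1\|_{L^1_\om}dx+\int_{\cO(t)}\min_\Omega\|f-G_{\eta A_\Omega}\|_{L^1_\om}dx+\big|\cF(f)-\gamma|\Gamma(t)|\big|\le C(\iota_\eps+\eps)^{1/2}.
\]
\end{theorem}

Let $\cO_T=\{(t,x):0<t<T,\ x\in\cO(t)\}$. The director is a line field, that is, a unit vector $\Omega$ known up to sign. Its derivatives are defined by $\partial\Omega=(\partial A_\Omega)\Omega$.

\begin{theorem}[Director]\label{t:2}
Consider solutions as in Theorem \ref{t:1} with $\iota_\eps=O(\eps)$. Along a subsequence $\eps\to0$,
\[
f\to G_{\eta A_\Omega}1_{\cO_T}+(1-1_{\cO_T})\qquad\text{in }L^1((0,T)\times\Pi\times\mathbb S^2).
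\]
Here $\Omega$ is a line field with $1_{\cO_T}\nabla\Omega\in L^\infty(0,T;L^2)$ and $\partial_t\Omega\in L^2(\cO_T)$, whose initial value is given by $\eta A_{\Omega(0)}=\alpha_c\lim Q^{\rm in}$ on $\cO(0)$. With $E$ and $W$ computed from $v$, it satisfies
\begin{equation}\label{dir}
\iint_{\cO_T}\Omega\times\Big[\big(\partial_t\Omega+v\cdot\nabla\Omega+W\Omega-\Lambda\tilde c\,E\Omega\big)\varphi+2\beta\eta\tilde c\,(\nabla\varphi\cdot\nabla)\Omega\Big]dx\,dt=0
\end{equation}
for all $\varphi\in C^\infty([0,T]\times\Pi)$.
\end{theorem}

Since $\varphi$ need not vanish on $\Gamma$, \eqref{dir} is the weak form of
\[
\partial_t\Omega+v\cdot\nabla\Omega+W\Omega=\tilde c\,P_{\Omega^\perp}\big(\Lambda E\Omega+2\beta\eta\,\Delta\Omega\big)\ \text{ in }\cO(t),\qquad\partial_\nu\Omega=0\ \text{ on }\Gamma(t).
\]
The first equation is the Ericksen-Leslie director equation in the form given in \cite{DFL}.

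\begin{remark}\label{r:data}
Data with $\iota_\eps=O(\eps)$ exist for every initial line field in $H^1(\cO(0))$ (Appendix \ref{a:data}). In particular, point defects are allowed.
\end{remark}

\begin{remark}
A ball of radius $R(t)$ with $v=0$ solves \eqref{l1}-\eqref{l2} if $\dot R=m(H_*-2/R)$. For $\alpha_1>0$, a nematic droplet therefore grows if its radius exceeds $4\gamma/(\alpha_1s_*^2)$ and shrinks if it is smaller. This is the critical radius of classical nucleation theory.
\end{remark}

\begin{remark}
Both theorems hold for the Doi equation without flow. It suffices to omit \eqref{ns} and \eqref{l1} and to put $u=v=0$ in the proofs.
\end{remark}

\begin{remark}
The Leslie and Ericksen stresses of the bulk nematic carry the factor $1/\mathrm{Er}$ \cite{DFL}. At finite capillary number they are of order $\eps$, which is why they are absent from \eqref{l1}. At leading order the molecules act on the fluid through surface tension only.
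\end{remark}

\section{Local equilibria and the planar interface}\label{s:eq}

The homogeneous equilibria were classified in \cite{FS,LZZ}. We need the quantitative bounds \eqref{coer}, so we give a direct argument. We write $\Ent(f|G)=\int f\log(f/G)\,d\om$.

\begin{proof}[Proof of Proposition \ref{p:coex}]
\emph{Uniaxial states.} For $\lambda\ge0$, let $y(\lambda)$ be the mean of $z^2$ for the weight $e^{\lambda z^2}$ on $[0,1]$, and let $q=(y-\frac13)/\lambda$. Then $y'>0$, $y$ goes from $\frac13$ to $1$, and $\Phi_0'(b)/b=\frac32q(\sqrt{3/2}\,b)$. Integrating the derivative of $z(1-z^2)e^{\lambda z^2}$ gives $\lambda q'+\frac52q=y(1-y)$. Hence
\[
(\lambda^{7/2}q')'=\lambda^{5/2}(1-2y)\,y' .
\]
So $\lambda^{7/2}q'$ first increases from $0$ and then decreases strictly. As $q>0$ and $q(\infty)=0$, there is $\lambda_1$ such that $q'>0$ on $(0,\lambda_1)$ and $q'<0$ on $(\lambda_1,\infty)$.

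It follows that $2\Phi_0(b)/b^2$ increases near $0$. It tends to $0$ at infinity, so it has a maximum point $b_*>0$. The function $b^2/2-\alpha_c\Phi_0(b)$ is nonnegative and vanishes at $0$ and $b_*$. Its derivative $b(1-\frac32\alpha_cq)$ thus vanishes at $0$, at some $b_1\in(0,b_*)$ and at $b_*$. By the shape of $q$, these zeros are simple and there are no others. In particular $b_*$ is unique and $\Phi_0'(b_*)=s_*$.

Let $\bar w(s)=\Phi_0^*(s)-\alpha_cs^2/2$ on $[0,\sqrt{2/3})$. For $s=\Phi_0'(b)$ we have $\bar w'(s)=b-\alpha_c\Phi_0'(b)$. So $\bar w$ has exactly three critical points, all non-degenerate, and $\bar w(0)=\bar w(s_*)=0$. This gives $w\simeq\varrho^2$ on $[0,s_*]$ and $\bar w-w\gtrsim(s-s_*)_+^2$.

\emph{Biaxial states.} Let $A\in\cS$ and let $Z$ be a standard Gaussian vector of $\mathbb R^3$. For small $t$,
\[
\mathbb E\,e^{tZ\cdot AZ}=\det(\mathrm{Id}-2tA)^{-1/2}=(1-2t^2|A|^2-8t^3\det A)^{-1/2}.
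\]
Also $\mathbb E(Z\cdot AZ)^j=\mathbb E|Z|^{2j}\int(\om\cdot A\om)^jd\om$. Therefore $e^{\Phi(A)}$ is a power series in $|A|^2$ and $\det A$ with positive coefficients. The eigenvalues of $\hat Q$ are $\sqrt{2/3}\cos(\phi+2\pi j/3)$, $j=0,1,2$, for some $\phi\in[0,\pi/3]$. Then $\dist(\hat Q,\cN)\le\phi$ and $\det\hat Q=\cos(3\phi)\det N$, where $\det N>0$ for $N\in\cN$. Comparing the series term by term,
\begin{equation}\label{biax}
e^{\Phi_0(b)}-e^{\Phi(b\hat Q)}\gtrsim b^3(1-\cos3\phi)\gtrsim b^3\dist(\hat Q,\cN)^2\qquad(b\ge0).
\end{equation}
Take $b$ with $\Phi_0'(b)=s$. The inequality $\Ent(f|G_{b\hat Q})\ge0$ reads $e(f)\ge\bar w(s)+\Phi_0(b)-\Phi(b\hat Q)$. If $s\le\frac12(s_*+\sqrt{2/3})$, then $b\simeq s$ and \eqref{biax} gives the first bound in \eqref{coer}. Otherwise $\bar w-w\gtrsim1$, which is enough. Finally, $\Phi(A)\le\Phi_0(|A|)\le|A|^2/(2\alpha_c)$ gives $\Ent(f|G_{\alpha_cQ})\le e(f)$. Pinsker's inequality yields the second bound.
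\end{proof}

\begin{proof}[Proof of Proposition \ref{p:prof}]
We use the following case of the existence theorem of Bates, Fife, Ren and Wang \cite{BFRW} (see also \cite{AB}). Let $J\ge0$ be smooth, even, compactly supported and of integral one. Let $w$ be smooth on $[0,s_*]$ with exactly three critical points, all non-degenerate, two of which are equal minima at the endpoints. Assume that $\alpha_cs+w'(s)$ is increasing. Then $\alpha_c(J*\theta-\theta)=w'(\theta)$ has a nondecreasing solution going from $0$ to $s_*$.

For our $w$, this equation is $\theta=\Phi_0'(\alpha_cJ*\theta)$. So $\theta$ is smooth and $\theta'\simeq J*\theta'$. Since $J(0)>0$, some convolution power of $J$ is positive on $[-1,1]$. Iterating, we obtain
\[
\theta'(y)\simeq\theta(y+1)-\theta(y-1).
\]
Hence $\theta'>0$ and $\theta'(\pm\infty)=0$. Differentiating the equation twice gives $|\theta''|\lesssim(J+|J'|)*\theta'\lesssim\theta'$. So $\vartheta$ is Lipschitz and $\vartheta\lesssim\varrho$. Conversely, $|w'(\theta)|=\alpha_c|J*\theta-\theta|\lesssim\theta'$ gives $\varrho\lesssim\vartheta$ near the endpoints, and hence on $[0,s_*]$.
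\end{proof}

We now construct the substitute for \eqref{MM}. Let $(\Theta_z)_{z\in\mathbb R}$ be the flow of the Lipschitz field $\vartheta$ on $[0,\infty)$. Thus $\Theta_z(\theta(y))=\theta(y+z)$, while $0$ and all $s\ge s_*$ are fixed. We extend it to $\cS$ by $\Theta_zQ=\Theta_z(s)\hat Q$. For bounded $z$, these maps are uniformly bi-Lipschitz and $|\Theta_zQ-Q|\lesssim\vartheta(s)$. Define
\begin{gather*}
\pi_z(s)=\frac{s^2}2-\int_0^s\Theta_z,\qquad \Psi(s)=-\frac{\alpha_c}2\int zJ(z)\,\pi_z(s)\,dz,\\
b(s)=\alpha_c\int J(z)\,\Theta_z(s)\,dz,\qquad \ell(s)=\alpha_c\int J(z)\,\partial_z\Theta_z(s)\,dz .
\end{gather*}
The profile equation says that $b(s)=\alpha_cs+w'(s)$. So $b$ is increasing and bi-Lipschitz, and $b(s_*)=b_*$. The function $\ell=b'\vartheta$ is Lipschitz, and $\ell\simeq\vartheta\simeq\sqrt w$.

\begin{lemma}[Young's inequality along the profile]\label{l:young}
(i) For bounded $z$ and all $Q,Q'\in\cS$,
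\[
R_z(Q,Q'):=\tfrac12|Q'-Q|^2-\pi_z(|Q|)-\pi_{-z}(|Q'|)\simeq|Q'-\Theta_zQ|^2 .
\]
(ii) We have $\alpha_c\int J(z)\,\pi_z(s)\,dz=-w(s)$.

\noindent(iii) The function $\Psi$ is Lipschitz and nondecreasing, $\Psi(0)=0$, and $\Psi=\gamma$ on $[s_*,\infty)$.
\end{lemma}

\begin{proof}
(i) With $Q'=s'\hat Q'$, we have
\[
R_z=\int_{\Theta_z(s)}^{s'}\big(\Theta_{-z}(\sigma)-s\big)d\sigma+\frac{ss'}2|\hat Q'-\hat Q|^2,
\]
whereas $|Q'-\Theta_zQ|^2=(s'-\Theta_z(s))^2+s'\Theta_z(s)|\hat Q'-\hat Q|^2$. These are comparable term by term.

(ii) Both sides vanish at $0$ and have derivative $\alpha_cs-b(s)$.

(iii) The derivative $\Psi'=\frac{\alpha_c}2\int_0^\infty zJ(z)(\Theta_z-\Theta_{-z})dz$ is bounded, nonnegative, and zero beyond $s_*$. By (i) and (ii), the integrand in the definition of $\gamma$ equals
\[
\frac{\alpha_c}2\int J(z)\big[\pi_{-z}(\theta(y+z))-\pi_{-z}(\theta(y))\big]dz .
\]
Its integral in $y$ is $\frac{\alpha_c}2\int zJ(z)\pi_{-z}(s_*)dz=\Psi(s_*)$.
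\end{proof}

\section{Generalized collision invariants}\label{s:gci}

\subsection{Conservation relations}

Let $r=Q-\nabla\Phi(S)$ be the difference between the Q-tensors of $f$ and $G_S$. We have $f\nw\mu=G_S\nw(f/G_S)$ and $\partial_AG_S=(\om\cdot A\om-A:\nabla\Phi(S))G_S$. So Definition \ref{d:gci} gives the exact identity
\begin{equation}\label{mom}
\int f\nw\mu\cdot\nw\psi_{S,A}\,d\om=r:A\qquad\text{for all }A\in\cS .
\end{equation}
The GCI of \cite{DFL} correspond to commutators $A=[L,S]$ with $L$ antisymmetric. The next lemma shows that $r:A$ is a non-local divergence when $A$ is the variation of $S$ under a rotation or a translation.

\begin{lemma}[Noether identities]\label{l:noe}
For every smooth function $\varphi$, antisymmetric matrix $L$ and smooth vector field $B$,
\begin{align}
\int\varphi\;r:[L,S]\,dx&=-\frac\alpha2\iint K(h)\,\delta_h\varphi\;Q:[L,\delta_hQ]\,dh\,dx,\label{rot}\\
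\int r:(B\cdot\nabla S)\,dx&=\int\dv B\,\Big(\Ent(f|G_S)-e(f)+\frac{\eps\alpha_1}2s^2\Big)dx\notag\\
&\quad-\frac\alpha4\iint\Big(2K(h)\dv B+\frac{\delta_hB}\eps\cdot\nabla K(h)\Big)|\delta_hQ|^2dh\,dx.\label{tra}
\end{align}
\end{lemma}

\begin{proof}
Rotation invariance gives $\nabla\Phi(S):[L,S]=0$. The quantity $Q(x):[L,Q(y)]$ is antisymmetric in $(x,y)$. Symmetrizing gives \eqref{rot}.

The left side of \eqref{tra} is $\int Q:(B\cdot\nabla S)+\int\Phi(S)\dv B$. The kernel $Z(x,y)=(B(x)-B(y))\cdot\nabla K_\eps(x-y)$ is symmetric, and $\int Z\,dy=-K_\eps*\dv B$. Hence
\begin{align*}
\int Q:(B\cdot\nabla S)&=\frac\alpha2\iint Z\;Q(x):Q(y)\\
&=-\frac\alpha2\int(K_\eps*s^2)\dv B-\frac\alpha4\iint Z\,|Q(x)-Q(y)|^2 .
\end{align*}
With $y=x+\eps h$, we have $Z\,dy=\eps^{-1}\delta_hB\cdot\nabla K\,dh$. We conclude with the two identities
\begin{gather*}
\Phi(S)=\Ent(f|G_S)-\int f\log f\,d\om+S:Q,\\
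S:Q-\frac\alpha2K_\eps*s^2=\frac\alpha2s^2-\frac\alpha2\int K|\delta_hQ|^2dh .\qedhere
\end{gather*}
\end{proof}

\subsection{A moment which locates the interface}

Define a radial function $\Xi$ on $\cS$ by $\Xi(0)=0$ and
\[
\nabla\Xi\big(b(s)\hat Q\big)=m\,g_\parallel(b(s))\,\ell(s)\,\hat Q .
\]
Its gradient is Lipschitz, and the value of $m$ is exactly the one for which $\Xi(S)=\gamma$ when $|S|\ge b_*$. Let $Y(S)$ be the gradient of $\Xi$ for the friction tensor:
\begin{equation}\label{Y}
g_S(Y(S),A)=\nabla\Xi(S):A\qquad\text{for all }A\in\cS .
\end{equation}
The map $Y$ is Lipschitz. We claim that
\begin{equation}\label{Y2}
Y\big(b(s)\hat Q\big)=m\,\ell(s)\,\hat Q+O\big(s^2\dist(\hat Q,\cN)\big).
\end{equation}
Indeed, view $g_S$ as a symmetric operator on $\cS$, and consider the smooth function $(b,\hat Q)\mapsto g_{b\hat Q}\hat Q-g_\parallel(b)\hat Q$. It vanishes for $b=0$, because rotations act irreducibly on $\cS$. It vanishes for $\hat Q=N\in\cN$, because only multiples of $N$ are invariant under the stabilizer of $N$. So it is $O(b\dist(\hat Q,\cN))$. Since $b(s)+\ell(s)\lesssim s$, \eqref{Y2} follows.

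The moment we use is
\[
\Xi_f=\Xi(S)+\int f\,\psi_{S,Y(S)}\,d\om .
\]
The second term is a corrector, as in the perturbed test function method \cite{Ev}. We write $D_t=\partial_t+u\cdot\nabla$. From now on, relations involving $d/dt$ are meant after integration from $0$ to a.e. $t$.

\begin{lemma}[Evolution of $\Xi_f$]\label{l:xi}
For every weak solution and every smooth $k(t,x)$,
\[
\frac d{dt}\int k\,\Xi_f=\int\Xi_f\,D_tk-\frac1{\eps^2}\int k\;r:Y(S)+O\Big(\int|\nabla u||Y(S)|+\eps\cD+\eps\|\nabla u\|_2^2\Big).
\]
\end{lemma}

\begin{proof}
The logarithmic Sobolev inequality on $\mathbb S^2$ is stable under bounded perturbations of the potential \cite{HS}. With Pinsker's inequality, this gives
\begin{equation}\label{lsi}
\int\|f-G_S\|_{L^1_\om}^2dx\lesssim\int\Ent(f|G_S)\,dx\lesssim\eps^3\cD .
\end{equation}
Testing \eqref{doi} with $\om\otimes\om$ gives $\|D_tQ\|_2\lesssim\|\nabla u\|_2+(\cD/\eps)^{1/2}$. Moreover
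\[
D_tS=\alpha K_\eps*D_tQ+\alpha\int(u(x)-u(y))\cdot\nabla K_\eps(x-y)\,Q(y)\,dy,
\]
so $D_tS$ obeys the same bound. In particular $S$ is $H^1$ in $(t,x)$ for fixed $\eps$. The function $\psi=\psi_{S,Y(S)}$ is smooth in $\om$ and Lipschitz in $S$. Hence $|D_t\psi|\lesssim|D_tS|$, and by density $k\psi$ is an admissible test function in \eqref{doi}. Using \eqref{mom},
\[
\frac d{dt}\int k\,\Xi_f=\int\Xi_fD_tk+\int k\Big(-\frac{r:Y}{\eps^2}+\int f\cJ_u\cdot\nw\psi\,d\om+D_t\Xi(S)+\int fD_t\psi\,d\om\Big).
\]
Differentiating $\int G_S\psi\,d\om=0$ and using \eqref{g} and \eqref{Y}, we find
\[
\int G_S\,D_t\psi\,d\om=-g_S(Y,D_tS)=-D_t\Xi(S).
\]
The last two terms in the bracket therefore add up to $\int(f-G_S)D_t\psi\,d\om$. By \eqref{lsi}, their contribution is $O(\eps^{3/2}\cD^{1/2}\|D_tS\|_2)=O(\eps\cD+\eps\|\nabla u\|_2^2)$.
\end{proof}

\section{Energetics of the interface}\label{s:cal}

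\subsection{Calibration of the free energy}

Fix a regular solution $(\cO,v)$. We modify $d$ away from $\Gamma$, keeping its sign, so that it is smooth on $[0,T]\times\Pi$ and is the signed distance in a tube $\{|d|<2d_0\}$. Let $a_0:\mathbb R\to[0,1]$ be smooth and supported in $(-d_0,d_0)$, with $a_0(0)=1$ and $1-a_0(z)\gtrsim\min(z^2,1)$. As in \cite{FLS}, we extend the normal and the normal velocity:
\[
a=a_0(d),\qquad\nu=\nabla d,\qquad\xi=a\nu,\qquad\kappa=\dv\xi,\qquad B=-\partial_td\;\nu .
\]
Then $\kappa=-H$ on $\Gamma$ and $\int_\cO\kappa=-|\Gamma|$. Let $M_{ij}=\partial_jB_i$. In the tube, $|\nu|=1$ implies $\partial_\nu\nu=0$ and $\partial_\nu\partial_td=0$. So $\dv B=-\partial_td\,\Delta d$ there, and
\begin{equation}\label{geo}
M\nu=0,\quad M^T\nu=-\partial_t\nu,\quad\xi\dv B+a\,\partial_t\nu=\partial_t\xi+\kappa B,\quad\partial_td+B\cdot\nabla d=0 .
\end{equation}

In this section the time is fixed, and $f$ is any distribution with $\int f\,d\om=1$ and finite entropy. Set
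\[
z_h=\frac{\delta_hd}\eps,\qquad\mathsf R_h(x)=R_{z_h(x)}\big(Q(x),Q(x+\eps h)\big),\qquad a_h(x)=a(x+\eps h/2).
\]

\begin{lemma}[Calibration identity]\label{l:cal}
Let $\cK(x,h)$ be smooth, even in $h$ and supported in $|h|\le1$. Define
\[
U_0(x,s)=\alpha_c\int\cK(x,h)\,\pi_{h\cdot\nu(x)}(s)\,dh,\qquad U_1(x,s)=\frac{\alpha_c}2\int h\,\cK(x,h)\,\pi_{h\cdot\nu(x)}(s)\,dh .
\]
Then
\[
\frac{\alpha_c}{4\eps}\iint\cK\Big(x+\frac{\eps h}2,h\Big)\big(|\delta_hQ|^2-2\mathsf R_h\big)dh\,dx=\int\Big(\frac{U_0}\eps+\dv_xU_1\Big)(x,s(x))\,dx+O(\eps).
\]
Moreover, for smooth $\varphi(x)$,
\begin{align}
\cK&=a\varphi K&&\Longrightarrow& U_0&=-a\varphi\,w(s),& U_1&=-\varphi\,\xi\,\Psi(s),\label{K1}\\
\cK&=a\dv_h(KM^Th)&&\Longrightarrow& U_0&=0,& U_1&=-a\,\partial_t\nu\,\Psi(s).\label{K2}
\end{align}
\end{lemma}

\begin{proof}
By definition, $|\delta_hQ|^2-2\mathsf R_h=2\pi_{z_h}(s(x))+2\pi_{-z_h}(s(x+\eps h))$. The substitution $(x,h)\mapsto(x+\eps h,-h)$ preserves the kernel and exchanges these two terms. So the left side equals
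\[
\frac{\alpha_c}\eps\iint\cK(x+\eps h/2,h)\,\pi_{z_h}(s(x))\,dh\,dx .
\]
Now $z_h=h\cdot\nu(x+\eps h/2)+O(\eps^2)$, and $y\mapsto\cK(y,h)\pi_{h\cdot\nu(y)}(s)$ is $C^{1,1}$ uniformly in $h$ and $s$. Taylor's formula at $y=x$, with $s=s(x)$ frozen, gives the identity.

Formula \eqref{K1} follows from Lemma \ref{l:young} (ii), the definition of $\Psi$ and the radial symmetry of $K$. For \eqref{K2}, integrate by parts in $h$. The derivative of $\pi_{h\cdot\nu}$ does not contribute, since $M^Th\cdot\nu=h\cdot M\nu=0$. This leaves $U_0=0$ and $U_1=-\frac{\alpha_c}2aM^T\int hK\pi_{h\cdot\nu}\,dh=aM^T\nu\,\Psi$.
\end{proof}

We define the excess energy
\[
\cE=\eps+\frac1\eps\int\big[e(f)-w(s)+(1-a)w(s)\big]dx+\frac{\alpha_c}{4\eps}\iint K\big[2a_h\mathsf R_h+(1-a_h)|\delta_hQ|^2\big]dh\,dx .
\]
Here $e(f)-w(s)$ and all the other terms are nonnegative. By \eqref{K1} with $\varphi=1$,
\begin{equation}\label{exc}
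\cF(f)+\int\kappa\,\Psi(s)\,dx=\cE+O(\eps).
\end{equation}

\subsection{What the excess energy controls}

From now on we assume $\cF(f)\lesssim1$. Then $\eps\le\cE\lesssim1$ and $\|\ell(s)\|_2^2\lesssim\eps$. For two functions on $\Pi$, we write
\[
X\doteq X'\qquad\text{if}\qquad\|X-X'\|_2^2\lesssim\eps\cE .
\]
Let $\bar\nu$ be equal to $\nu$ in the tube and to a fixed unit vector outside it.

\begin{proposition}[Structure of the layer]\label{p:str}
Uniformly for $|h|\le1$,
\begin{equation}\label{c1}
Q(\cdot+\eps h)\doteq\Theta_{z_h}Q\doteq\Theta_{h\cdot\bar\nu}Q,\qquad\int\big[\mathsf R_h+(1-a_h)|\delta_hQ|^2+d^2\ell(s)^2\big]dx\lesssim\eps\cE .
\end{equation}
Furthermore,
\begin{gather}
S\doteq b(s)\hat Q,\qquad\eps\,\partial_iS\doteq\bar\nu_i\,\ell(s)\hat Q,\qquad Y(S)\doteq m\,\ell(s)\hat Q,\label{c2}\\
\|\varrho(s)\|_1+\|Y(S)\|_1+\|\Xi(S)-\Psi(s)\|_1+\|\Xi_f-\Psi(s)\|_1\lesssim(\eps\cE)^{1/2}\le\cE .\label{c3}
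\end{gather}
\end{proposition}

\begin{proof}
Since $\ell^2\simeq\vartheta^2\simeq w$ and $|a_h-a|\lesssim\eps$, we have
\begin{equation}\label{away}
\int\big[(1-a)+(1-a_h)+d^2\big]\,\ell(s)^2\,dx\lesssim\eps\cE .
\end{equation}
Let $n(h)=\|Q(\cdot+\eps h)-\Theta_{z_h}Q\|_2$. By Lemma \ref{l:young} (i),
\[
|Q(\cdot+\eps h)-\Theta_{z_h}Q|^2\lesssim a_h\mathsf R_h+(1-a_h)\big(|\delta_hQ|^2+\vartheta(s)^2\big),
\]
so $\int Kn^2\,dh\lesssim\eps\cE$. Next, $z_{h+h'}(x)=z_h(x)+z_{h'}(x+\eps h)$, and the $\Theta_z$ form a group of Lipschitz maps. Hence $n(h+h')\lesssim n(h)+n(h')$ for bounded $h,h'$. Choose $\rho>0$ such that $K\gtrsim1$ for $|h|\le2\rho$. Averaging $n(h)\lesssim n(h-h')+n(h')$ over $|h'|\le\rho$ gives $n(h)^2\lesssim\eps\cE$ for $|h|\le\rho$. Iteration extends this to $|h|\le1$.

The difference $\Theta_{z_h}Q-\Theta_{h\cdot\bar\nu}Q$ is $O(\eps)$ in the tube and $O(\vartheta(s))$ outside it. With \eqref{away} and Lemma \ref{l:young} (i), this proves \eqref{c1}.

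Insert \eqref{c1} and $\alpha=\alpha_c+O(\eps)$ in the formulas
\[
S=\alpha\int K(h)\,Q(\cdot+\eps h)\,dh,\qquad\eps\,\partial_iS=-\alpha\int\partial_iK(h)\,Q(\cdot+\eps h)\,dh .
\]
This gives the first two relations of \eqref{c2}, the second after an integration by parts in $h$. The third follows from the first, \eqref{Y2} and \eqref{coer}.

Taking norms in \eqref{c1} gives $s(\cdot+\eps h)\doteq\Theta_{h\cdot\bar\nu}(s)$. The same computation then yields $\eps\alpha_c\nabla K_\eps*s\doteq\bar\nu\,\ell(s)$. Multiplying by $\xi$ and integrating,
\[
\int a\,\ell(s)=-\eps\alpha_c\int\kappa\;K_\eps*s+O\big((\eps\cE)^{1/2}\big)=O\big((\eps\cE)^{1/2}\big).
\]
By \eqref{away} and \eqref{coer}, $\int(1-a)\ell(s)$ and $\int(s-s_*)_+$ obey the same bound. This controls $\|\varrho(s)\|_1$, and then $\|Y(S)\|_1$ by \eqref{c2}. The function $\Xi(b(s)\hat Q)-\Psi(s)$ depends only on $s$, is Lipschitz, and vanishes at $0$ and $s_*$. So it is $O(\varrho(s))$. Finally, $\Xi(S)\doteq\Xi(b(s)\hat Q)$ and $|\Xi_f-\Xi(S)|\lesssim|Y(S)|$. This proves \eqref{c3}.
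\end{proof}

In the same way, $\frac{\alpha_1}2s^2-H_*\Psi(s)=O(\varrho(s))$. Since $\int Q:K_\eps*Q=\int s^2+O(\eps)$, it follows that
\begin{equation}\label{AF}
\frac\cA\eps=\cF(f)-H_*\int\Psi(s)+O\big((\eps\cE)^{1/2}\big).
\end{equation}

\begin{proposition}[Work of the capillary stress]\label{p:work}
We have
\[
\frac1\eps\int r:(B\cdot\nabla S)=\int\big[\partial_t\kappa+\dv\big((\kappa+H_*)B\big)\big]\Psi(s)+O(\cE+\eps^2\cD).
\]
\end{proposition}

\begin{proof}
Divide \eqref{tra} by $\eps$. By \eqref{lsi}, \eqref{c3} and the definition of $\cE$, the first term on its right side becomes
\begin{equation}\label{first}
-\frac1\eps\int a\,w(s)\dv B+H_*\int\Psi(s)\dv B+O(\cE+\eps^2\cD).
\end{equation}
In the second term, $\nabla K$ is parallel to $h$, so $Mh\cdot\nabla K=M^Th\cdot\nabla K$. Therefore
\[
2K\dv B+\frac{\delta_hB}\eps\cdot\nabla K=\big[K\dv B+\dv_h(KM^Th)\big]\Big(x+\frac{\eps h}2,h\Big)+O(\eps).
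\]
By \eqref{c1}, $\|\delta_hQ\|_2^2\lesssim\eps$. So we may drop the $O(\eps)$ and replace $\alpha$ by $\alpha_c$, with an error $O(\eps)$. By \eqref{c1} again, we may replace $|\delta_hQ|^2$ by $a_h(|\delta_hQ|^2-2\mathsf R_h)$, with an error $O(\cE)$. Lemma \ref{l:cal} now shows that the second term equals
\[
\frac1\eps\int a\,w(s)\dv B+\int\dv\big(\xi\dv B+a\,\partial_t\nu\big)\Psi(s)+O(\cE).
\]
Add \eqref{first} and use the third identity of \eqref{geo}.
\end{proof}

\section{Equations for the interface and the velocity}\label{s:int}

\begin{proof}[Proof of Theorem \ref{t:1}]
Since $\iota_\eps\le1$ and $\cA/\eps=\cF+O(1)$, inequality \eqref{en} gives
\begin{equation}\label{apr}
\operatorname*{ess\,sup}_{t\le T}\cF(f)+\int_0^T\big(\cD+\|\nabla u\|_2^2\big)dt\lesssim1 .
\end{equation}
So Section \ref{s:cal} applies at $t=0$ and at a.e. $t$. We abbreviate $\Psi=\Psi(s)$ and $Y=Y(S)$.

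\medskip
\noindent\emph{Step 1: the modulated energy.} Set $\tilde u=u-v$, $k=\kappa+H_*-d$ and
\[
\cV=\int(\gamma1_\cO-\Psi)\,d\;dx=\int|\gamma1_\cO-\Psi|\,|d|\,dx,\qquad\cG=\frac\We2\|\tilde u\|_2^2+\cE+\cV .
\]
We want to bound $\cG$. The quantity we can differentiate is
\[
\mathcal H=\frac\We2\|\tilde u\|_2^2+\frac\cA\eps+\int k\,\Xi_f\,dx+\gamma\int_\cO d\;dx .
\]
By \eqref{exc}, \eqref{c3} and \eqref{AF}, $\mathcal H=\cG+O((\eps\cE)^{1/2})$. Thus
\begin{equation}\label{equiv}
\tfrac12\cG-C\eps\le\mathcal H\le C\cG .
\end{equation}
We can also write \eqref{exc} as
\begin{equation}\label{exc2}
\cE=\cF(f)-\gamma|\Gamma|+\int\kappa\,(\Psi-\gamma1_\cO)+O(\eps),
\end{equation}
which shows that $\cG(0)\lesssim\iota_\eps+\eps$.

\medskip
\noindent\emph{Step 2: the law of motion.} Equation \eqref{l2} says that $(v-B)\cdot\nu=mk$ on $\Gamma$. Hence $(v-B)\cdot\bar\nu-mk=O(|d|)$ on $\Pi$. By \eqref{c1} and \eqref{c2},
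\begin{equation}\label{XY}
X:=\eps\,(v-B)\cdot\nabla S\ \doteq\ kY .
\end{equation}
Let $\bar X=\frac12(X+kY)$. Proposition \ref{p:str} gives
\begin{equation}\label{Xb}
\|\bar X\|_\infty\lesssim1,\qquad\|\bar X\|_2^2+\|Y\|_2^2\lesssim\eps,\qquad\|\bar X\|_1+\|Y\|_1\lesssim\cE .
\end{equation}
Define the relative dissipation
\[
\Drel=\eps^{-3}\iint f\,\big|\nw\mu+\eps\nw\psi_{S,\bar X}\big|^2d\om\,dx .
\]
Below, $\cR$ denotes any quantity such that
\[
|\cR|\lesssim\cG+\cG^{1/2}\big(\|\nabla\tilde u\|_2+\Drel^{1/2}\big)+\eps\big(\cD+\|\nabla u\|_2^2\big).
\]

\medskip
\noindent\emph{Step 3: the energy balance.} We combine \eqref{en}, equation \eqref{ns} tested with $v$, and equation \eqref{l1} tested with $\tilde u$. The regularity of $v$ allows both tests. Since $v$ and $\tilde u$ are divergence-free and $k=H_*-H$ on $\Gamma$,
\[
\int F_f\cdot v=\int r:(v\cdot\nabla S),\qquad\int_\Gamma H\nu\cdot\tilde u=\int_\cO\tilde u\cdot\nabla k .
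\]
We obtain
\begin{align*}
\frac d{dt}\Big(\frac\We2\|\tilde u\|_2^2+\frac\cA\eps\Big)&+\Ca\|\nabla\tilde u\|_2^2+\cD\le-\gamma\int_\cO\tilde u\cdot\nabla k-\frac1\eps\int r:(v\cdot\nabla S)\\
&+\int\Big(\frac{\sigma_f}\eps+\eps\zeta\,\mathbb T_f:E-\We\,\tilde u\otimes\tilde u\Big):\nabla v .
\end{align*}
The last integral is of type $\cR$. For the term in $\sigma_f$, this follows from
\[
\frac1\eps\iint f|\nw\mu|\lesssim(\eps\Drel)^{1/2}+\|\bar X\|_1 .
\]
Writing $v=B+(v-B)$ and using Proposition \ref{p:work}, we get
\begin{multline}\label{e1}
\frac d{dt}\Big(\frac\We2\|\tilde u\|_2^2+\frac\cA\eps\Big)+\Ca\|\nabla\tilde u\|_2^2\le-\cD-\frac1{\eps^2}\int r:X-\gamma\int_\cO\tilde u\cdot\nabla k\\
-\int\big[\partial_t\kappa+\dv\big((\kappa+H_*)B\big)\big]\Psi+\cR .
\end{multline}

\medskip
\noindent\emph{Step 4: the moment.} By \eqref{Xb}, $\int|\nabla u||Y|\lesssim\cE+\eps^{1/2}\|\nabla\tilde u\|_2$. The function $\Xi_f-\Psi$ is bounded, so \eqref{c3} gives $\|\Xi_f-\Psi\|_1+\|\Xi_f-\Psi\|_2^2\lesssim\cE$. Lemma \ref{l:xi} therefore yields
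\begin{equation}\label{e2}
\frac d{dt}\int k\,\Xi_f=\int\big(\partial_tk+v\cdot\nabla k+\tilde u\cdot\nabla k\big)\Psi-\frac1{\eps^2}\int r:kY+\cR .
\end{equation}
Since $d=0$ on $\Gamma$, we also have
\begin{equation}\label{e3}
\frac d{dt}\int_\cO d\;dx=\int_\cO\big(\partial_td+\dv(dB)\big)dx .
\end{equation}

\medskip
\noindent\emph{Step 5: completing the square.} By \eqref{mom}, the singular terms of \eqref{e1} and \eqref{e2} add up to
\[
-\cD-\frac2{\eps^2}\int r:\bar X=-\Drel+\frac1\eps\iint f\,|\nw\psi_{S,\bar X}|^2 .
\]
By \eqref{lsi} and \eqref{Xb}, replacing $f$ by $G_S$ in the last term costs $O(\eps\cD^{1/2})$. By \eqref{Y},
\[
g_S(\bar X,\bar X)=g_S(kY,X)+\tfrac14\,g_S(X-kY,X-kY)=\eps\,k\,(v-B)\cdot\nabla_x\Xi(S)+O(|X-kY|^2).
\]
We use \eqref{XY}, integrate by parts and apply \eqref{c3}. The result is
\begin{equation}\label{e4}
-\cD-\frac2{\eps^2}\int r:\bar X=-\Drel-\int\dv\big(k(v-B)\big)\Psi+\cR .
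\end{equation}

\medskip
\noindent\emph{Step 6: conclusion.} Add \eqref{e1}, \eqref{e2} and $\gamma$ times \eqref{e3}, and insert \eqref{e4}. Since $k-\kappa-H_*=-d$, we find
\[
\frac{d\mathcal H}{dt}+\Ca\|\nabla\tilde u\|_2^2+\Drel\le\int(\gamma1_\cO-\Psi)\big(\partial_td+\dv(dB)-\tilde u\cdot\nabla k\big)+\cR .
\]
By \eqref{geo}, $\partial_td+\dv(dB)=O(|d|)$, which contributes $O(\cV)$. For the term in $\tilde u$, we use
\begin{equation}\label{slice}
\int|\gamma1_\cO-\Psi|\,|\varphi|\,dx\lesssim\cV^{1/2}\|\varphi\|_{H^1}.
\end{equation}
Outside the tube, this is the Cauchy-Schwarz inequality. Inside, it follows by slicing along the normals to $\Gamma$. Indeed, a bounded function $\phi$ of the normal coordinate $z$ satisfies $(\int|\phi|dz)^2\lesssim\int|\phi||z|dz$, and $\int_\Gamma\sup_z|\varphi|^2\lesssim\|\varphi\|_{H^1}^2$.

The whole right side is thus of type $\cR$. Young's inequality, \eqref{apr}, \eqref{equiv} and Gronwall's lemma give
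\begin{equation}\label{main}
\operatorname*{ess\,sup}_{t\le T}\cG+\int_0^T\big(\|\nabla\tilde u\|_2^2+\Drel\big)dt\lesssim\iota_\eps+\eps .
\end{equation}
This contains the velocity estimate. Inequality \eqref{slice} with $\varphi=1$ bounds $\|\Psi-\gamma1_\cO\|_1$ by $C(\iota_\eps+\eps)^{1/2}$. The energy estimate then follows from \eqref{exc2}. Since $s-s_*\Psi/\gamma=O(\varrho(s))$, the same bound holds for $\|s-s_*1_\cO\|_1$. Finally, \eqref{coer} gives
\[
\|f-1\|_{L^1_\om}\lesssim s+e(f)^{1/2},\qquad\min_\Omega\|f-G_{\eta A_\Omega}\|_{L^1_\om}\lesssim|s-s_*|+e(f)^{1/2},
\]
and $\int e(f)\,dx\lesssim\eps$. This ends the proof.
\end{proof}

\section{Equation for the director}\label{s:dir}

\begin{proof}[Proof of Theorem \ref{t:2}]
By \eqref{main}, we now have $\cE\lesssim\eps$ and $\int_0^T\Drel\lesssim\eps$. So $\doteq$ means equality up to $O(\eps)$ in $L^\infty(0,T;L^2)$. In this proof, ``locally'' means on compact subsets of $[0,T]\times\Pi$ that do not meet the interface. We extract subsequences without further mention.

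\medskip
\noindent\emph{Step 1: compactness.} By \eqref{c1}, $\ell(s)/\eps$ is locally bounded in $L^\infty_tL^2_x$. By \eqref{c1} and \eqref{c2}, so are $\nabla S$, $\delta_hQ/\eps$ and $\bar X/\eps$. Split the collisional flux as
\begin{equation}\label{flux}
j:=\eps^{-2}f\nw\mu=\eps^{-2}f\big(\nw\mu+\eps\nw\psi_{S,\bar X}\big)-\eps^{-1}f\nw\psi_{S,\bar X}.
\end{equation}
The bound on $\Drel$ shows that the first term is bounded in $L^2((0,T)\times\Pi;L^1_\om)$. So $j$ is locally bounded in $L^2_{t,x}L^1_\om$. As in the proof of Lemma \ref{l:xi}, it follows that $D_tS$ is locally bounded in $L^2$. Since $u$ is bounded in $L^2_tL^6_x$, $S$ is locally bounded in $W^{1,3/2}_{t,x}$.

Hence $S\to S_0$ in $L^2((0,T)\times\Pi)$, and the traces at $t=0$ converge in $L^2(\Pi)$. Since $\|\delta_hQ\|_2^2\lesssim\eps$, we have $Q\to Q_0=S_0/\alpha_c$ in the same sense. By \eqref{lsi}, $f\to f_0=G_{S_0}$ in $L^2_{t,x}L^1_\om$. Theorem \ref{t:1} shows that $S_0=\eta A_\Omega1_{\cO_T}$ for some line field $\Omega$. The bounds on $\nabla S$ and $D_tS$ pass to the limit, so $S_0$ is locally $H^1$ in $(t,x)$.

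\medskip
\noindent\emph{Step 2: the torque does not concentrate on the interface.} Fix an antisymmetric matrix $L$. By \eqref{mom}, the torque
\[
\tau:=\eps^{-2}\,r:[L,S]\quad\text{equals}\quad\int j\cdot\nw\psi_{S,[L,S]}\,d\om .
\]
We claim that $\tau$ is bounded in $L^2((0,T)\times\Pi)$. The first term of \eqref{flux} gives a bounded contribution. The second gives
\[
-\eps^{-1}g_S(\bar X,[L,S])+O\big(\eps^{-1}\|f-G_S\|_{L^1_\om}\big),
\]
where the remainder is bounded by \eqref{lsi}. Since $\Xi$ is radial, \eqref{Y} gives $g_S(Y,[L,S])=0$. So we may replace $\bar X$ by $\bar X-kY\doteq0$, and the claim follows. Let $\tau_0\in L^2$ be the weak limit of $\tau$.

\medskip
\noindent\emph{Step 3: the torque from the kinetic equation.} Locally, $j$ converges weakly to some $j_0$ in $L^2_{t,x}H^{-2}_\om$. The field $\nw\psi_{S,[L,S]}$ converges strongly in $L^2_{t,x}H^2_\om$. Since $u\to v$ in $L^2_tH^1_x$, \eqref{doi} gives, locally,
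\[
(\partial_t+v\cdot\nabla)f_0+\nw\cdot(f_0\cJ_v)=\nw\cdot j_0 .
\]
We test this with $\psi_0=\psi_{S_0,[L,S_0]}$. We have $\cJ_v=\frac\Lambda2\nw(\om\cdot E\om)-W\om$ and $-\nw\cdot(f_0W\om)=\partial_{[W,S_0]}G_{S_0}$. Definition \ref{d:gci} and rotation equivariance give
\[
\int\psi_0\,\nw\cdot\big(f_0\nw(\om\cdot E\om)\big)d\om=-\int(\om\cdot E\om)\,\partial_{[L,S_0]}G_{S_0}\,d\om=-E:[L,Q_0].
\]
With \eqref{g}, we obtain almost everywhere
\[
-\tau_0=g_{S_0}\big([L,S_0],\ (\partial_t+v\cdot\nabla)S_0+[W,S_0]\big)-\frac\Lambda2E:[L,Q_0].
\]
In $\cO_T$, both arguments of $g_{S_0}$ are tangent to $b_*\cN$, and $[L,A_\Omega]=L\Omega\otimes\Omega+\Omega\otimes L\Omega$. Therefore
\begin{equation}\label{tau}
-\tau_0=2g_\perp\eta^2\;L\Omega\cdot\big(\partial_t\Omega+v\cdot\nabla\Omega+W\Omega-\Lambda\tilde c\,E\Omega\big)1_{\cO_T}.
\end{equation}

\medskip
\noindent\emph{Step 4: the torque from the conservation relation.} Since $\Theta_{z_h}Q$ is a multiple of $Q$,
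\[
I_h:=\eps^{-1}Q:[L,\delta_hQ]=\eps^{-1}Q:\big[L,\ Q(\cdot+\eps h)-\Theta_{z_h}Q\big].
\]
By \eqref{c1}, $I_h$ is bounded in $L^\infty(0,T;L^2(\Pi))$, uniformly in $|h|\le1$. Locally, $Q\to Q_0$ strongly and $\delta_hQ/\eps\rightharpoonup h\cdot\nabla Q_0$ in $L^2$. The interface has measure zero, so on all of $(0,T)\times\Pi$,
\[
I_h\rightharpoonup-\frac{2\eta^2}{\alpha_c^2}\;L\Omega\cdot(h\cdot\nabla\Omega)\,1_{\cO_T}.
\]
The vectors $L\Omega$ span $\Omega^\perp$. Hence $1_{\cO_T}\nabla\Omega\in L^\infty(0,T;L^2)$, and then $\partial_t\Omega\in L^2(\cO_T)$ by \eqref{tau}. Divide \eqref{rot} by $\eps^2$ and pass to the limit, using $\int Kh\otimes h\,dh=2\beta\,\mathrm{Id}$. We get
\[
\iint\varphi\,\tau_0=\frac{2\beta\eta^2}{\alpha_c}\iint_{\cO_T}L\Omega\cdot(\nabla\varphi\cdot\nabla)\Omega .
\]
We combine this with \eqref{tau} and $\beta/(\alpha_cg_\perp)=2\beta\eta\tilde c$. Since $L$ is arbitrary, \eqref{dir} follows.
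\end{proof}

\section{Conclusion}\label{s:conc}

Starting from weak solutions of the Doi-Navier-Stokes system, we have derived the motion of an isotropic-nematic interface, the capillary force it exerts, and the director equation with its boundary condition. The surface tension comes from the free energy of the planar profile. The mobility of the interface and that of the director come from one friction tensor, defined by the GCI.

Several problems are left open. Theorem \ref{t:1} stops at the first singularity of the limit flow, so it does not describe the coalescence of droplets. We do not prove that the limit director is unique. At fixed Ericksen number, the bulk stresses would survive while the capillary number tends to zero, and this regime needs a different analysis. Translational diffusion would make the densities of the two phases differ. Finally, a kernel coupling positions and orientations should replace the Neumann condition by an anchoring condition.

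\appendix
\section{Appendix to Section \ref{s:model}: existence of weak solutions}\label{a:ex}

We prove Proposition \ref{p:ex}. Here $\eps$ is fixed, constants may depend on it, and we work on an arbitrary finite time interval. After an integration by parts, $\sigma_f$ is the integral of $f$ against a polynomial in $\om$ whose coefficients are affine in $S$. So $\sigma_f$ and $F_f$ are bounded.

\medskip
\noindent\emph{Approximation.} Let $\rho_n$ be even, nonnegative mollifiers in $x$. Replace $u$ by $u_n^\sharp=\rho_n*u_n$ in \eqref{doi}, in the transport operator of \eqref{ns} and in $E$. Convolve the right side of \eqref{ns} with $\rho_n$. Take smooth data, with $f_n^{\rm in}>0$, which converge strongly and whose energies converge. The energy controls all $x$-derivatives of $u_n^\sharp$, and those of $S_n$ are bounded. So Picard iteration gives a global smooth solution $(f_n,u_n)$ which satisfies \eqref{en}.

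Along a subsequence, $f_n\rightharpoonup f$ in $L^1$ for each $t$, and $S_n\to S$ uniformly. Also $u_n\rightharpoonup u$ in $L^2_tH^1_x$, and $u_n\to u$ in $L^3_{t,x}$ by the Aubin-Lions lemma. Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ be the norm and product of $H^{-4}(\mathbb S^2)$. We denote weak limits in $(t,x)$ by a bar and set $\mathfrak d=\overline{\|f_n-f\|^2}$, a bounded function. It is enough to prove $\mathfrak d=0$. Indeed, all smooth moments of $f_n$ then converge strongly, the equations pass to the limit, and \eqref{en} follows by convexity.

\medskip
\noindent\emph{The defect of the velocity gradient.} By truncation at a suitable level (see \cite{FMP}), we can write $\nabla u_n^\sharp-\nabla u=\mathfrak a_n+o(1)$, where $|\mathfrak a_n|^2$ is equi-integrable. Here $o(1)$ refers to the norm of $L^{3/2}_{t,x}$. Let $\mathfrak a=(\overline{|\mathfrak a_n|^2})^{1/2}$. The difference between the stresses $\eps^{-1}\sigma_f+\eps\zeta\mathbb T_f:E$ computed from $(f_n,u_n^\sharp)$ and from $(f,u)$ is $\Sigma_n+o(1)$, with
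\[
|\Sigma_n|\le C(1+|\nabla u|)\|f_n-f\|+\eps\zeta|\mathfrak a_n| .
\]
Let $\mathbb P$ be the Leray projector. Define $\mathcal M\Sigma=\nabla z$, where $\We\,\partial_tz-\Ca\,\Delta z=\mathbb P\dv\Sigma$ and $z(0)=0$. The operator $\mathcal M$ has norm at most $1/\Ca$ on $L^2$, and is bounded on $L^{3/2}$ by maximal regularity. Its commutator with a smooth function $\varphi(t,x)$ is compact on $L^2$. Indeed, $[\varphi,\mathbb P\dv]$ has order zero, and the gradient of the solution of the heat equation depends compactly on an $L^2$ source.

In the equation for $u_n-u$, the data and the convective terms converge strongly, and the body force acts compactly. Hence
\[
\mathfrak a_n=\rho_n*\rho_n*\mathcal M(\Sigma_n-\overline{\Sigma_n})+o(1).
\]
By equi-integrability, the term $o(1)$ can be discarded in an upper bound for $\lim\|\varphi\mathfrak a_n\|_{L^2}$. Commuting $\varphi$ with $\rho_n*$ and $\mathcal M$, we get
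\[
\Ca\,\|\varphi\mathfrak a\|_{L^2}\le\limsup\|\varphi\Sigma_n\|_{L^2}\le C\big\|\varphi(1+|\nabla u|)\mathfrak d^{1/2}\big\|_{L^2}+\eps\zeta\|\varphi\mathfrak a\|_{L^2}.
\]
As $\eps\zeta<\Ca$ and $\varphi$ is arbitrary, $\mathfrak a\lesssim(1+|\nabla u|)\mathfrak d^{1/2}$ almost everywhere.

\medskip
\noindent\emph{The defect of $f$.} Write \eqref{doi} as $D_tf=\mathcal Lf$, where $\mathcal L$ is the linear operator in $\om$ built from the limits $\nabla u$ and $S$. Then $(\partial_t+u_n^\sharp\cdot\nabla)f_n=\mathcal Lf_n+\mathfrak r_n$. Since $f_n$ is bounded in $L^1_\om\subset H^{-2}_\om$, we have $\|\mathfrak r_n\|\lesssim|\nabla u_n^\sharp-\nabla u|+|S_n-S|$. The first-order part of $\mathcal L$ is skew-adjoint in $H^{-4}$ up to an operator of order zero. So $\langle\mathcal L\phi,\phi\rangle\le C(1+|\nabla u|)\|\phi\|^2$ for $\phi\in H^{-2}$.

We pass to the limit in the equation for $\|f_n\|^2$ and subtract the equation for $\|f\|^2$. The latter follows from $D_tf=\mathcal Lf+\overline{\mathfrak r_n}$ by the DiPerna-Lions chain rule \cite{DL}, applied to each spherical harmonic coefficient. We find $\mathfrak d(0)=0$ and
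\begin{align*}
D_t\mathfrak d&=2\,\overline{\langle\mathcal L(f_n-f)+\mathfrak r_n,\ f_n-f\rangle}\\
&\le C(1+|\nabla u|)\,\mathfrak d+C\mathfrak a\,\mathfrak d^{1/2}\le C(1+|\nabla u|)\,\mathfrak d .
\end{align*}
By the same chain rule, $\int\log(1+\mathfrak d(t)/\lambda)\,dx\le C\int_0^t\!\int(1+|\nabla u|)$ for every $\lambda>0$. Letting $\lambda\to0$ gives $\mathfrak d=0$. \qed

\section{Appendix to Section \ref{s:main}: well-prepared data}\label{a:data}

We justify Remark \ref{r:data}. Let $N\in H^1(\cO(0);\cN)$, and extend it by reflection to a neighborhood of $\overline{\cO(0)}$. Let $\chi:\Pi\to[0,1]$ be smooth, supported in this neighborhood and equal to one near $\overline{\cO(0)}$. With $d$ as in Section \ref{s:cal}, set
\[
u^{\rm in}=v(0),\qquad s=\chi\,\theta(d/\eps),\qquad f^{\rm in}=G_{b(s)N}.
\]
Then $Q=sN$ and $e(f^{\rm in})=w(s)$. Since $\vartheta\simeq\varrho$, the profile $\theta$ reaches its limits exponentially fast. Hence $\|s-s_*1_{\cO(0)}\|_1\lesssim\eps$ and $\int(2-a-a_h)\,w(s)\lesssim\eps^2$. The definition of $\Theta_z$ gives
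\[
|Q(\cdot+\eps h)-\Theta_{z_h}Q|\lesssim|\delta_h(\chi N)|+e^{-c/\eps}
\]
for some $c>0$, and the right side is $O(\eps)$ in $L^2$. Therefore $\cE\lesssim\eps$, and \eqref{exc2} gives $\iota_\eps\lesssim\eps$. \qed

\end{document}
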